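\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\smallavg}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Wilson loop asymptotics]{A short proof of the Wilson loop asymptotics in Ising lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that in weakly coupled 4D $\zz_2$ lattice gauge theory, a Wilson loop of length $\ell$ with few corners has expectation close to $e^{-2\ell e^{-12\beta}}$. We give a short, self-contained proof with a smaller error term. It writes the expectation as a random-cluster probability and bounds this probability from below by the chain rule. Loops of all lengths are treated at once, and no cluster expansion is used.
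\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introsec}
Ising lattice gauge theory, introduced by Wegner~\cite{wegner71}, places a spin $\pm1$ on each edge of a lattice. Its basic observables are the Wilson loop variables, which are the products of the spins along closed paths. Chatterjee~\cite{chatterjee20} found the leading behavior of their expectations in dimension four at weak coupling. His proof derives decay of correlations from duality and Dobrushin's condition, replaces the loop variable by a succession of simpler variables, and evaluates the last of these by resampling. The resulting estimate deteriorates for long loops, so it is interpolated with a second one.

Several other proofs are now known. Forsstr\"om, Lenells and Viklund~\cite{flv22} replaced duality and Dobrushin's condition by a Peierls estimate, keeping the rest of the plan, and extended the theorem to $\zz_n$. Cao~\cite{cao20} treated finite gauge groups, including non-Abelian ones, by Poisson approximation and Stein's method. Forsstr\"om and Viklund~\cite{fv25} used a cluster expansion, a method with a long history in the subject~\cite{seiler82}, to compute the logarithm of the expectation beyond first order. Their estimate is more precise than the ones below. The purpose of this paper is to show that the first-order theorem needs much less machinery.

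\subsection{Main result}
Let $E_N$ and $P_N$ be the sets of edges and of plaquettes (unit squares) of $\zz^4$ that lie in $B_N := [-N,N]^4$. Let $\Sigma_N := \{-1,1\}^{E_N}$. For $\sigma\in\Sigma_N$ and $p\in P_N$, write $\sigma_p$ for the product of the spins on the four sides of $p$. Given $\beta>0$, let $\smallavg{\cdot}_{N,\beta}$ denote expectation under the probability measure on $\Sigma_N$ with weights proportional to
\[
\exp\biggl(\beta\sum_{p\in P_N}\sigma_p\biggr).
\]
A \emph{generalized loop} is a finite set of edges $\gamma$ that is a union of edge-disjoint closed paths. Equivalently, each vertex belongs to an even number of its edges. An edge of $\gamma$ is a \emph{corner edge} if it lies in a plaquette together with another edge of $\gamma$. Put
\[
W_\gamma(\sigma) := \prod_{e\in\gamma}\sigma_e, \qquad \smallavg{W_\gamma}_\beta := \lim_{N\to\infty}\smallavg{W_\gamma}_{N,\beta}.
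\]
The limit exists by Lemma~\ref{limitlmm}.

\begin{thm}\label{mainthm}
There are positive universal constants $\beta_0$ and $C$ with the following property. If $\beta\ge\beta_0$ and $\gamma$ is a generalized loop with $\ell\ge1$ edges, of which $\ell_0$ are corner edges, then
\[
-Ce^{-2\beta}\le \smallavg{W_\gamma}_\beta - e^{-2\ell e^{-12\beta}} \le \frac{\ell_0}{\ell}.
\]
\end{thm}

Theorem 1.1 of~\cite{chatterjee20} bounds the absolute value of this difference by $C_1(e^{-2\beta}+\sqrt{\ell_0/\ell})^{C_2}$ for some universal $C_1,C_2>0$. Since $\ell_0\le \ell$, it follows from Theorem~\ref{mainthm} with $C_2=1$.

\subsection{The idea and its sources}
We use a sparse random set of plaquettes $K$ such that $\smallavg{W_\gamma}_{N,\beta}$ is at least the probability that $K$ contains no vortex linked with $\gamma$. We exclude these vortices one at a time. The chance that $K$ contains the next vortex is estimated by deleting that vortex from $K$. Deletion cannot create any of the vortices already excluded, so the estimate holds conditionally on their absence, and the estimates can be multiplied. Thus we never have to show that vortices are nearly independent. The smallest linked vortices are the $\ell$ sets of six plaquettes around an edge of $\gamma$. Each contributes a factor of about $1-2e^{-12\beta}$, and the others are of lower order.

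The complement of $K$ is the plaquette random-cluster model of Hiraoka and Shirai~\cite{hs16}, a version of the construction of Fortuin and Kasteleyn~\cite{fk72}. Duncan and Schweinhart~\cite{ds22} expressed Wilson loop expectations as probabilities in this model, and deduced a perimeter law by comparison with independent plaquette percolation. The idea of proving a perimeter law by excluding linked obstacles goes back to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{accfr83}; see also~\cite{ds23}. Comparison with independent percolation costs a factor $2$ for each plaquette, and would give $2^6\ell e^{-12\beta}$ in the exponent. What we add is Lemma~\ref{keylmm}, which shows that to leading order a whole vortex costs this factor only once.

The geometric facts in Section~\ref{vorsec} are versions of ones in~\cite{chatterjee20, flv22, fv25}. The use of irreducible vortices and the way of counting them are from~\cite{flv22}; the same count is used for codes in~\cite{dkp15}. The upper bound in Lemma~\ref{upperlmm} is Chatterjee's, and the limit is obtained from Ginibre's argument~\cite{ginibre70}, as in~\cite{flv22}. Everything that we use is proved below.

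\subsection{An open problem}
The proof relies on the fact that the configurations which are flat on a given set of plaquettes form a group, on which $W_\gamma$ is a character. This fails for non-Abelian gauge groups. It would be interesting to find an equally short proof of Cao's theorem in that case.

\subsection{Organization of the paper}
Section~\ref{vorsec} counts vortices. Section~\ref{rcsec} introduces $K$ and proves the deletion estimate. Theorem~\ref{mainthm} is proved in Section~\ref{proofsec}, which ends with a supplement showing that the term $\ell_0/\ell$ can be removed. Throughout, $\gamma$ is fixed, and $C$ stands for positive universal constants whose values may differ at each occurrence.

\section{Discrete surfaces and vortices}\label{vorsec}
\subsection{Surfaces}
A \emph{$k$-cell} is a closed $k$-dimensional unit cube of the lattice. A \emph{box} is a product of four closed intervals, possibly of length zero, whose corners are lattice points. The boundary $\partial S$ of a finite set $S$ of $k$-cells consists of the $(k-1)$-cells that are faces of an odd number of members of $S$. The map $\partial$ is additive under symmetric difference, and $\partial\partial S=\emptyset$. We call $S$ a \emph{cycle} if $\partial S=\emptyset$. We need one standard fact about cycles.

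\begin{lmm}\label{filllmm}
Let $k\in\{1,2\}$. A cycle of $k$-cells in a box $R$ is the boundary of a set of $(k+1)$-cells in $R$.
\end{lmm}
\begin{proof}
Let $S$ be the cycle. If $R$ is a point, then $S$ is empty. Otherwise, choose a direction in which $R$ has positive length and call it vertical. Let $T$ consist of the $(k+1)$-cells directly below those cells of $S$ that lie in the top face of $R$. The cycle $S' := S\triangle\partial T$ has no cell in the top face. It has no vertical cell touching the top face either, since the top of such a cell would belong to no other cell of $S'$. So $S'$ lies in a smaller box. By induction, $S'=\partial T'$ with $T'$ in that box, and $S=\partial(T\triangle T')$.
\end{proof}

Fix a finite set of plaquettes $Q$ with $\partial Q=\gamma$, and assume from now on that $Q$ lies in the interior of $B_N$. Let $D(\sigma) := \{p\in P_N:\sigma_p=-1\}$. Then
\begin{equation}\label{stokes}
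W_\gamma(\sigma)=\prod_{p\in Q}\sigma_p=(-1)^{|D(\sigma)\cap Q|}.
\end{equation}

\subsection{Vortices}
Call a subset of $P_N$ \emph{closed} if it contains an even number of faces of each $3$-cell in $B_N$. The set $D(\sigma)$ is closed, because each edge of a $3$-cell lies in two of its faces. A \emph{vortex} is a nonempty closed set with no nonempty closed proper subset. Removing a vortex from a closed set that contains it leaves a closed set, so every closed set is a disjoint union of vortices. A vortex $V$ is \emph{linked} if $|V\cap Q|$ is odd. By \eqref{stokes},
\begin{equation}\label{linked}
W_\gamma(\sigma)=-1 \quad\Longrightarrow\quad D(\sigma)\text{ contains a linked vortex.}
\end{equation}
Two plaquettes are \emph{adjacent} if they are faces of a common $3$-cell. A plaquette lies in four $3$-cells, so it is adjacent to $20$ others.

\begin{lmm}\label{countlmm}
Vortices are connected under adjacency. At most $5^m$ vortices of size $m$ contain a given plaquette.
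\end{lmm}
\begin{proof}
Fix an ordering of the $3$-cells in $B_N$. We list the members of such a vortex $V$, starting from the given plaquette $p_1$. If $j<m$, then $\{p_1,\ldots,p_j\}$ is not closed, so there is a first $3$-cell with an odd number of faces in this set. Since $V$ is closed, it contains a further face of that cell, which we take as $p_{j+1}$. This plaquette is adjacent to an earlier one, and given $p_1,\ldots,p_j$ there are at most five possibilities for it.
\end{proof}

Let $P(e)$ denote the set of six plaquettes that contain the edge $e$.

\begin{lmm}\label{linklmm}
For all sufficiently large $N$, every linked vortex of size at most $6$ equals $P(e)$ for some $e\in\gamma$, and for each $m$ there are at most $\ell C^m$ linked vortices of size $m$.
\end{lmm}
\begin{proof}
A linked vortex is connected and meets $Q$. So if $N$ is large, those that touch the boundary of $B_N$ have size $m>\max\{6,|Q|\}$, and there are at most $|Q|5^m\le m5^m$ of them of each such size.

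Now let $V$ be a linked vortex of size $m$ that does not touch the boundary. Then every $3$-cell of $\zz^4$ has an even number of faces in $V$. For a $k$-cell $c$, let $c^*$ be the $(4-k)$-cell of the dual lattice $(\zz+\frac12)^4$ with the same center. This correspondence reverses inclusion, so $V^*$ is a connected cycle of dual plaquettes. Let $R$ be the smallest dual box containing it. We make two observations about $R$.

First, \emph{$R$ contains $e^*$ for some $e\in\gamma$.} By Lemma~\ref{filllmm}, there is a set of edges $S$ such that $S^*$ lies in $R$ and $V^*=\partial(S^*)$. Thus $V$ consists of the plaquettes with an odd number of sides in $S$. Counting the pairs $(e,p)\in S\times Q$ with $e\subset p$ in two ways gives $|S\cap\gamma|\equiv|V\cap Q|\equiv1 \pmod 2$. So there is an edge $e\in S\cap\gamma$.

Second, \emph{the sum $s$ of the side lengths of $R$ is at most $m/2$.} Exactly $s$ hyperplanes of the form $\{x_i=n\}$, $n\in\zz$, meet $R$. Each of them meets $V^*$, since $V^*$ is connected and $R$ is minimal. Since $V^*$ is a cycle, each cross-section is a nonempty subgraph of a copy of $\zz^3$ with all degrees even, and so has at least four edges. Each plaquette of $V^*$ supplies one edge to exactly two cross-sections. Hence $4s\le2m$.

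It follows that every plaquette of $V$ has its center within distance $m/2$ of the midpoint of an edge of $\gamma$. By Lemma~\ref{countlmm}, there are at most $C\ell m^45^m$ choices for $V$. If $m\le6$, then $s\le3$, which forces $R$ to be the $3$-cell $e^*$. In that case $S=\{e\}$ and $V=P(e)$.
\end{proof}

\section{The random-cluster representation}\label{rcsec}
\subsection{Wilson loop expectations as probabilities}
The set $\Sigma_N$ is a group under edgewise multiplication. For $K\subseteq P_N$, let $G(K)$ be the subgroup of all $\sigma$ with $D(\sigma)\subseteq K$. Put
\[
t := \frac{1}{e^{2\beta}-1}, \qquad w(K) := t^{|K|}\,|G(K)|,
\]
and let $\pp$ be the probability measure on subsets $K$ of $P_N$ that is proportional to $w$.

\begin{lmm}\label{replmm}
We have
\[
\smallavg{W_\gamma}_{N,\beta}=\pp\bigl(W_\gamma\equiv1\text{ on }G(K)\bigr)\ge\pp(K\text{ contains no linked vortex}).
\]
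\end{lmm}
\begin{proof}
Since $(t+1)/t=e^{2\beta}$, the weight of $\sigma$ is proportional to
\[
\prod_{p\in P_N}\bigl(t+1_{\{\sigma_p=1\}}\bigr)=\sum_{K\subseteq P_N}t^{|K|}1_{\{\sigma\in G(K)\}}.
\]
Therefore
\[
\smallavg{W_\gamma}_{N,\beta}=\frac{\sum_K t^{|K|}\sum_{\sigma\in G(K)}W_\gamma(\sigma)}{\sum_K w(K)}.
\]
As $W_\gamma$ is a homomorphism into $\{-1,1\}$, the inner sum is $|G(K)|$ if $W_\gamma\equiv1$ on $G(K)$, and zero otherwise. This proves the equality. The inequality follows from \eqref{linked}.
\end{proof}

\subsection{Deleting a vortex}
A family $\md$ of subsets of $P_N$ is \emph{decreasing} if it contains all subsets of each of its members. The next lemma is the main step of the proof.

\begin{lmm}\label{keylmm}
If $\md$ is a nonempty decreasing family and $V$ is a vortex of size $m$, then
\[
\pp(V\subseteq K\mid\md)\le u_m := 2t^m+20m(2t)^{m+1}.
\]
\end{lmm}
\begin{proof}
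For $A\subseteq K$, the homomorphism $\sigma\mapsto(\sigma_p)_{p\in A}$ on $G(K)$ has kernel $G(K\setminus A)$. If $r(K,A)$ is the size of its image, then
\begin{equation}\label{ratio}
w(K)=r(K,A)\,t^{|A|}\,w(K\setminus A).
\end{equation}
The map $K\mapsto K\setminus A$ sends the members of $\md$ that contain $A$ injectively into $\md$. Summing \eqref{ratio} over these members and using $r(K,A)\le2^{|A|}$, we get
\begin{equation}\label{crude}
\pp(A\subseteq K\mid\md)\le(2t)^{|A|}.
\end{equation}
In particular, the conditional probability that $K$ contains both $V$ and some further plaquette adjacent to a member of $V$ is at most $20m(2t)^{m+1}$.

Suppose instead that $K$ contains $V$ but no such plaquette, and let $\sigma\in G(K)$. If a $3$-cell has a face in $V$, then all of its faces that lie in $D(\sigma)$ belong to $V$. So $D(\sigma)\cap V$ is closed, and must be $\emptyset$ or $V$. Thus $r(K,V)\le2$. Summing \eqref{ratio} as before, with $A=V$, shows that this case has conditional probability at most $2t^m$.
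\end{proof}

\section{Proof of the main result}\label{proofsec}
\subsection{Bounds in finite volume}
We take $\beta_0$ large, so that $t$ is as small as needed.

\begin{lmm}\label{lowerlmm}
For $\beta\ge\beta_0$ and all sufficiently large $N$,
\[
\smallavg{W_\gamma}_{N,\beta}\ge\exp\bigl(-2\ell e^{-12\beta}(1+Ce^{-2\beta})\bigr).
\]
\end{lmm}
\begin{proof}
List the linked vortices as $V_1,\ldots,V_n$. Let $\md_j$ be the event that $K$ contains none of $V_1,\ldots,V_j$. It is decreasing and includes $K=\emptyset$. By Lemmas~\ref{replmm} and~\ref{keylmm},
\[
\smallavg{W_\gamma}_{N,\beta}\ge\pp(\md_n)=\prod_{j=1}^n\pp(\md_j\mid\md_{j-1})\ge\prod_{j=1}^n(1-u_{|V_j|}).
\]
We have $u_6\le 2t^6+Ct^7$ and $u_m\le(Ct)^m$. So Lemma~\ref{linklmm} gives $u_{|V_j|}\le t\le1/2$ for each $j$, and
\[
\sum_{j=1}^n u_{|V_j|}\le\ell u_6+\ell\sum_{m\ge7}(Ct)^m\le2\ell t^6(1+Ct).
\]
To finish, use $1-u\ge e^{-u-u^2}\ge e^{-(1+t)u}$ for $0\le u\le t$, together with $t=e^{-2\beta}/(1-e^{-2\beta})$.
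\end{proof}

\begin{lmm}\label{upperlmm}
For every $\beta>0$, $\smallavg{W_\gamma}_{N,\beta}\le\exp(-2(\ell-\ell_0)e^{-12\beta})$.
\end{lmm}
\begin{proof}
Condition on all spins except those on the non-corner edges of $\gamma$. No plaquette contains two of these edges, so their spins become independent. Each has conditional mean $\tanh\beta h$ for some $h$ with $|h|\le6$. Hence $\smallavg{W_\gamma}_{N,\beta}\le(\tanh6\beta)^{\ell-\ell_0}$. With $y=e^{-12\beta}$, we have $\tanh6\beta=(1-y)/(1+y)\le e^{-2y}$.
\end{proof}

\subsection{The infinite volume limit}
\begin{lmm}\label{limitlmm}
For every $\beta>0$, $\smallavg{W_\gamma}_{N,\beta}$ is nondecreasing in $N$, and therefore converges.
\end{lmm}
\begin{proof}
Give $\sigma\in\Sigma_{N+1}$ the weight $\exp(\sum_pJ_p\sigma_p)$, where $J_p=\beta$ for $p\in P_N$, and let $Z$ be the total weight. Raising the remaining $J_p$ from $0$ to $\beta$ changes the mean of $W_\gamma$ from $\smallavg{W_\gamma}_{N,\beta}$ to $\smallavg{W_\gamma}_{N+1,\beta}$. The derivative of the mean in $J_q$ is the covariance of $W_\gamma$ and $\sigma_q$. Writing two independent configurations as $\sigma$ and $\sigma\tau$, we see that this covariance equals
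\[
\frac{1}{Z^2}\sum_\tau(1-\tau_q)\sum_\sigma W_\gamma(\sigma)\sigma_q\exp\biggl(\sum_pJ_p(1+\tau_p)\sigma_p\biggr).
\]
It is nonnegative, because the exponential expands into products of spins with nonnegative coefficients, and every product of spins has a nonnegative sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $a:=2\ell e^{-12\beta}$ and $\rho:=\ell_0/\ell\in[0,1]$. The last three lemmas give
\[
e^{-a(1+\varepsilon)}\le\smallavg{W_\gamma}_\beta\le e^{-a(1-\rho)}, \qquad \varepsilon := Ce^{-2\beta}.
\]
The left side is at least $e^{-a}(1-a\varepsilon)\ge e^{-a}-\varepsilon$. By convexity, the right side is at most $(1-\rho)e^{-a}+\rho\le e^{-a}+\rho$.
\end{proof}

\subsection{Supplement: removing the corner term}
This subsection is not needed for Theorem~\ref{mainthm}. By inserting vortices instead of deleting them, we show that $\rho$ may be replaced by $Ce^{-2\beta}$ in the proof above. Consequently, for $\beta\ge\beta_0$ and every generalized loop,
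\[
\bigl|\smallavg{W_\gamma}_\beta-e^{-2\ell e^{-12\beta}}\bigr|\le Ce^{-2\beta}.
\]

Let $e_1,\ldots,e_\ell$ be the edges of $\gamma$, and now let $\md_j$ be the event that $K$ contains none of $P(e_1),\ldots,P(e_j)$. If $P(e_j)\subseteq K$, then $G(K)$ contains the configuration whose only negative spin is on $e_j$. In that case $r(K,P(e_j))\ge2$ and $W_\gamma\not\equiv1$ on $G(K)$. In particular, $\smallavg{W_\gamma}_{N,\beta}\le\pp(\md_\ell)$ by Lemma~\ref{replmm}.

Let $U$ be the set of plaquettes that share an edge with a member of $P(e_j)$, including those members. Since $|U|\le C$, \eqref{crude} gives $\pp(K\cap U=\emptyset\mid\md_{j-1})\ge1-Ct$. If $K\in\md_{j-1}$ is disjoint from $U$, then $K':=K\cup P(e_j)$ belongs to $\md_{j-1}\setminus\md_j$. Indeed, a set $P(e_i)\subseteq K'$ with $i<j$ would have to meet $P(e_j)$. It would then lie in $K'\cap U=P(e_j)$, which is impossible. The map $K\mapsto K'$ is injective, and $w(K')\ge2t^6w(K)$ by \eqref{ratio}. Hence
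\[
\pp(\md_j\mid\md_{j-1})\le1-2t^6(1-Ct).
\]
Multiplying over $j$ gives $\smallavg{W_\gamma}_{N,\beta}\le e^{-a(1-Ce^{-2\beta})}$, as claimed.

\end{document}
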